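\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[subsection]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bP}{\mathbf{P}}

\title{A Short Proof of the Gaussian Law at Zeros of Automorphic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Assuming the Riemann Hypothesis, Basak, Castillo and Zaharescu showed that the contribution of a single zero of an automorphic $L$-function to Montgomery's function $F(\alpha)$ obeys a Gaussian law as $\alpha\to0$. We give a short proof of their theorem, in full generality and with an explicit range of validity. The main step is an $L^2$ inequality which replaces an average over zeros by an integral. The proof needs no Landau--Gonek formula, no Hypothesis H and no quantitative zero-free region.
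\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Motivation}
Montgomery \cite{Mon} approached the spacings of the zeros $\frac12+i\gamma$ of $\zeta(s)$ through the function
\[
F(\alpha)=\frac{2\pi}{T\log T}\sum_{0<\gamma'\le T}\ \sum_{0<\gamma\le T}T^{i\alpha(\gamma-\gamma')}K(\gamma-\gamma'),\qquad K(u):=\frac{4}{4+u^2}.
\]
Under the Riemann Hypothesis (RH), he proved that $F(\alpha)\to\alpha$ as $T\to\infty$ for fixed $0<\alpha<1$. This determines the mean of the inner sum as $\gamma'$ varies. Basak, Castillo and Zaharescu \cite{BCZ} asked for its distribution, and did so for general automorphic $L$-functions.

We keep their notation. Thus $\mathscr{A}_m$ consists of the irreducible cuspidal automorphic representations $\pi$ of $\mathrm{GL}_m$ over $\mathbb{Q}$ whose central character is unitary. Assuming RH for $L(s,\pi)$, we write its non-trivial zeros as $\rho=\frac12+i\gamma$, and $N_\pi(T)$ counts those with $|\gamma|\le T$. For a zero $\rho'=\frac12+i\gamma'$, put
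\begin{align}
\mathcal{S}_\pi(X,T,\rho')&:=\sum_{|\gamma|\le T}X^{i(\gamma-\gamma')}K(\gamma-\gamma'),\label{eq:S}\\
\mathcal{Q}_\pi(X,T,\rho')&:=\frac{\Re\mathcal{S}_\pi(X,T,\rho')-(m\log T)^{-1}\min\{\log X,m\log T\}}{\frac12(\min\{\log X,m\log T\})^{1/2}}.\label{eq:Q}
\end{align}
Conjecture 3 of \cite{BCZ} predicts that $\mathcal{Q}_\pi(T^{\alpha m},T,\rho')$ is asymptotically a standard Gaussian for each fixed $\alpha>0$. The limiting densities, taken over all $\alpha$, form the Pair Correlation Surface. The main theorem of \cite{BCZ} establishes the Gaussian law when $\alpha$ tends to $0$ arbitrarily slowly. Our aim is to give a simple proof of that theorem.

\subsection{A Brief Survey of Earlier Work}
The proof in \cite{BCZ} converts \eqref{eq:S} into a sum over prime powers and computes its moments over the zeros. The mixed moments of the primes are expanded, the diagonal terms are counted, and the other terms are estimated by automorphic versions of the Landau--Gonek formula \cite{Gon}. The higher prime powers require a further moment computation. The argument uses the zero-free region of Humphries--Thorner \cite{HuT}, together with Hypothesis H of Rudnick--Sarnak \cite{RS}, namely
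\begin{equation}\label{eq:H}
\sum_p|\Lambda_\pi(p^k)|^2p^{-k}<\infty\quad\text{for each fixed }k\ge2,
\end{equation}
where $\Lambda_\pi(n)$ denotes the $n$-th coefficient of $-L'/L(s,\pi)$. For general $m$, \eqref{eq:H} is a recent theorem of Jiang \cite{Jia}; see also Ye \cite{Ye}.

Moments of prime sums over the zeros of $\zeta(s)$ also occur in \c{C}i\c{c}ek's discrete form of Selberg's central limit theorem \cite{Cic}. For continuous averages, Gaussian moments of linear statistics of zeros were obtained by Hughes--Rudnick \cite{HR} and Rodgers \cite{Rod}. Most recently, Basak--Chandee \cite{BC} studied correlation surfaces for a family of Dirichlet $L$-functions and for random unitary matrices.

\subsection{The Gaussian Law}
Let $\mathcal{G}$ be the standard Gaussian measure on $\R$, let $\mu_r$ be its $r$-th moment, and put $\Phi(\lambda)=\mathcal{G}((-\infty,\lambda))$. The following is \cite[Theorem 1.1]{BCZ}, with an explicit choice of the sequence $\{V_j\}$ whose existence is asserted there.

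\begin{theorem}\label{thm:main}
Let $m\in\mathbb{N}$ and $\pi\in\mathscr{A}_m$, and suppose that $L(s,\pi)$ satisfies RH. Given positive numbers $\alpha_j$ decreasing to $0$, put $V_j=j+\exp(\alpha_j^{-2})$. If $T_j\ge V_j$ for all $j$, then for every $\lambda\in\R$,
\[
\lim_{j\to\infty}\frac{1}{N_\pi(T_j)}\#\left\{|\gamma'|\le T_j\colon\mathcal{Q}_\pi(T_j^{\alpha_jm},T_j,\rho')<\lambda\right\}=\Phi(\lambda).
\]
\end{theorem}

We deduce it from the next statement, which covers the whole range $X=T^{o(1)}$, $X\to\infty$.

\begin{theorem}\label{thm:uniform}
Let $m\in\mathbb{N}$ and $\pi\in\mathscr{A}_m$, and suppose that $L(s,\pi)$ satisfies RH. Let $X,T\to\infty$ with $\log X/\log T\to0$. Then for every $\lambda\in\R$,
\[
\frac{1}{N_\pi(T)}\#\bigg\{|\gamma'|\le T\colon\frac{\Re\mathcal{S}_\pi(X,T,\rho')-mX^{-2}\log T}{\frac12\sqrt{\log X}}<\lambda\bigg\}\longrightarrow\Phi(\lambda).
\]
\end{theorem}

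In \cite{BCZ}, Theorem \ref{thm:main} is derived from moment asymptotics for fixed $\alpha$. We do not need these. For completeness, the last section shows that they also follow from a refinement of our argument.

\begin{theorem}\label{thm:moments}
Let $m\in\mathbb{N}$ and $\pi\in\mathscr{A}_m$, and suppose that $L(s,\pi)$ satisfies RH. For fixed $r\in\mathbb{N}$ and $0<\alpha<1/(mr)$, as $T\to\infty$,
\[
\frac{1}{N_\pi(T)}\sum_{|\gamma'|\le T}\big(\Re\mathcal{S}_\pi(T^{\alpha m},T,\rho')-\alpha\big)^r=\mu_r\bigg(\frac{\alpha m\log T}{4}\bigg)^{\frac r2}+O_{\pi,r,\alpha}\big((\log T)^{\frac{r-1}{2}}\big).
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2]{BCZ}, except that the range there is $\alpha<1/(mr(1+\frac43\theta_m))$, where $\theta_m$ is an exponent towards the Ramanujan conjecture. To obtain the stated error term we do quote \eqref{eq:H} and a quantitative prime number theorem. Neither is used for Theorems \ref{thm:main} and \ref{thm:uniform}.
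\end{remark}

\begin{remark}
The conjecture for fixed $\alpha$ remains open, since only finitely many moments are then accessible. We do not discuss the results of \cite{BCZ} on smooth weights, triple correlation or zero density hypotheses.
\end{remark}

\subsection{Structure of the Paper}
Section \ref{sec:outline} explains the argument and the origin of its ingredients. Section \ref{sec:prelim} states the classical results we use and reduces the problem to a sum over prime powers. Section \ref{sec:moments} contains the two lemmas on moments, from which Theorems \ref{thm:main} and \ref{thm:uniform} follow in Section \ref{sec:proof}. The supplementary Theorem \ref{thm:moments} is proved in Section \ref{sec:fixed}.

\section{Outline of the Proofs}\label{sec:outline}

As in \cite{Mon} and \cite{BCZ}, the explicit formula replaces the normalized sum $\Re\mathcal{S}_\pi(X,T,\rho')$ by $W(\gamma')$, where $W(t)=\Re\sum_{n\le X^2}b_nn^{-it}$ and $b_n$ is supported on prime powers. Like \cite{BCZ}, we finish with the method of moments. The steps in between differ in three ways.

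First, we apply the explicit formula to the whole of $W^r$ at once. Against a test function with frequencies at most $\log Y$, the zeros act like the density $\frac1{2\pi}(m\log T+R(t))$, where $R$ has root mean square $O(\log Y)$. For $W^r$ we may take $Y=X^{2r}$, so that $\log Y=o(\log T)$. A single use of Cauchy--Schwarz then removes $R$ and leaves an integral (Lemma \ref{lem:sampling}). This inequality takes the place of the Landau--Gonek formulas. Following Hughes--Rudnick \cite{HR}, we average with a band-limited weight, so the integral has no off-diagonal terms. A second application of the explicit formula also occurs in \cite{BC}, where it is combined with the large sieve.

Secondly, the integral is exactly a moment of the classical model in which the $p^{-it}$ are independent random variables. We group all powers of a prime into one summand. The moment generating function then factors and tends to $e^{z^2/2}$ (Lemma \ref{lem:model}). No pairings are counted, and no moments of higher prime powers are estimated.

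Thirdly, the variance is needed only up to a factor $1+o(1)$, and the Wiener--Ikehara theorem supplies this. The $k$-th powers are negligible because, for a suitable fixed modulus, they occupy an arbitrarily small proportion of the reduced residue classes (Lemma \ref{lem:variance}). The idea of detecting powers by twists of $L(s,\pi\times\widetilde\pi)$ comes from Jiang's proof of \eqref{eq:H}, which builds on Heath-Brown's square sieve \cite{HB}. Since our modulus is fixed, we need neither the sieve nor any bound for the twisted $L$-functions. The untwisted Tauberian argument is well known; see Liu--Ye \cite{LY}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General Notations}
From now on, $\pi\in\mathscr{A}_m$ is fixed and RH is assumed for $L(s,\pi)$.
\begin{itemize}
\item Zeros are counted with multiplicity, $p$ denotes a prime, and implied constants may depend on $\pi$.
\item We write $\widehat\phi(y)=\int_\R\phi(t)e^{-ity}\dd t$. We call $\phi$ \emph{band-limited} if $\widehat\phi\in C_c^\infty(\R)$. Such a function is entire.
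\item We fix a band-limited $J\ge0$ with $\int_\R J=1$, for instance a multiple of $|\phi|^2$ for a non-zero band-limited $\phi$. We put $J_\delta(t)=\delta^{-1}J(t/\delta)$.
\item We set $c_n=\Lambda_\pi(n)/\sqrt n$ and $a_n=\min\{n/X,X/n\}^2$.
\end{itemize}

\subsection{Background on $L$-functions}
Let $q_\pi$ be the conductor of $\pi$, and let $\alpha_{j,\pi}(p)$ and $\kappa_j$, $1\le j\le m$, be its local parameters at $p$ and at infinity. The function $\Lambda_\pi$ is supported on prime powers, and $\Lambda_\pi(p^k)=\sum_j\alpha_{j,\pi}(p)^k\log p$. We use four standard facts.

\smallskip
\noindent\emph{Local bounds} \cite{LRS,MS}. With $\theta=\frac12-\frac1{m^2+1}$, we have
\begin{equation}\label{eq:local}
|\alpha_{j,\pi}(p)|\le p^\theta\quad\text{and}\quad\Re\kappa_j\ge-\theta;\qquad\text{in particular, }c_n\ll1.
\end{equation}

\noindent\emph{Zero counting} \cite[Proposition 5.7 and Theorem 5.8]{IK}. We have
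\begin{equation}\label{eq:count}
N_\pi(T)\sim\frac m\pi T\log T\quad\text{and}\quad\#\{\gamma\colon|\gamma-t|\le1\}\ll\log(2+|t|).
\end{equation}

\noindent\emph{The explicit formula} \cite[Proposition 2.1]{RS}. If $g\in C_c^\infty(\R)$ and $h(t)=\int_\R g(y)e^{ity}\dd y$, then
\begin{equation}\label{eq:EF}
\sum_\gamma h(\gamma)=\frac1{2\pi}\int_\R h(t)\Omega(t)\dd t-\sum_n\big(c_ng(\log n)+\overline{c_n}g(-\log n)\big)+\delta_\pi\sum_\pm h\big(\tau\pm\tfrac i2\big).
\end{equation}
Here $\delta_\pi=1$ if $L(s,\pi)=\zeta(s-i\tau)$ for some real $\tau$, a case which reduces to $\zeta(s)$ by translation, and $\delta_\pi=\tau=0$ otherwise. With $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, Stirling's formula gives
\begin{equation}\label{eq:Omega}
\Omega(t):=\log q_\pi+2\Re\sum_{j=1}^m\frac{\Gamma_\R'}{\Gamma_\R}\big(\tfrac12+\kappa_j+it\big)=m\log(2+|t|)+O(1).
\end{equation}
Formula \eqref{eq:EF} remains valid for continuous $g$ with $g(y)\ll e^{-2|y|}$ and $h(t)\ll(1+t^2)^{-1}$ on $\R$. To see this, multiply $g$ by $\widehat J(\delta y)$ and convolve with a smooth bump of mass one and width $\delta$. Both bounds persist uniformly for $\delta\le1$, so under RH we may let $\delta\to0$ in every term by dominated convergence.

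\smallskip
\noindent\emph{Rankin--Selberg theory} \cite{JS,Sha} (see also \cite[Chapter 3, \S2]{AC}). Let $\pi'\in\mathscr{A}_m$, and let $S$ be a finite set of primes outside which $\pi$ and $\pi'$ are unramified. The function
\begin{equation}\label{eq:RS}
L^S(s,\pi'\times\widetilde\pi)=\prod_{p\notin S}\prod_{i,j}\big(1-\alpha_{i,\pi'}(p)\overline{\alpha_{j,\pi}(p)}p^{-s}\big)^{-1}
\end{equation}
and its logarithmic derivative have absolutely convergent Dirichlet series for $\Re s>1$. The function \eqref{eq:RS} continues meromorphically and has no zeros on $\Re s=1$. It has a pole at $1+it$ exactly when $\pi'\otimes|\det|^{it}\cong\pi$, and this pole is simple.

\subsection{From Zeros to Primes}
We begin with Montgomery's formula \cite{Mon} for $L(s,\pi)$.

\begin{lemma}\label{lem:primes}
For $X\ge2$ and $t\in\R$, we have
\[
\sum_\gamma X^{i(\gamma-t)}K(\gamma-t)=-\sum_na_nc_nn^{-it}+\frac{m\log(2+|t|)}{X^2}+O\bigg(1+\frac{\sqrt X}{1+t^2}\bigg).
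\]
If $T\ge3$ and $|t|\le T-\log T$, then the zeros with $|\gamma|>T$ contribute $O(1)$ to the left side.
\end{lemma}

\begin{proof}
Take $g(y)=e^{-2|y-\log X|-ity}$ in \eqref{eq:EF}, so that $h(u)=X^{i(u-t)}K(u-t)$. Then $g(\log n)=a_nn^{-it}$ and $|g(-\log n)|=(nX)^{-2}$, while the polar terms are $O(\sqrt X/(1+t^2))$. By \eqref{eq:Omega},
\[
\Omega(t+u)=m\log(2+|t|)+O(\log(2+|u|)).
\]
Since $\frac1{2\pi}\int_\R X^{iu}K(u)\dd u=X^{-2}$, the first term on the right of \eqref{eq:EF} is $mX^{-2}\log(2+|t|)+O(1)$. This proves the formula. By \eqref{eq:count}, the zeros with $|\gamma|>T$ contribute $\ll\sum_{j\ge0}(\log T+j)^{-2}\log(T+j)\ll1$.
\end{proof}

\subsection{The Variance}

\begin{lemma}\label{lem:variance}
We have $A(x):=\sum_{n\le x}|\Lambda_\pi(n)|^2\sim x\log x$. Consequently, for $x\ge2$ and as $X\to\infty$,
\begin{equation}\label{eq:variance}
\sum_{n\le x}|c_n|^2\ll\log^2x\qquad\text{and}\qquad\sum_na_n^\nu|c_n|^2\sim\frac{\log X}{\nu}\quad(\nu=1,2).
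\end{equation}
\end{lemma}

\begin{proof}
Put $\beta(p^k)=|\Lambda_\pi(p^k)|^2/\log p$, and $\beta(n)=0$ if $n$ is not a prime power. By \eqref{eq:local}, $\beta(n)\ll n^{2\theta}\log n$. Hence the powers of any one prime contribute $o(x)$ to $\sum_{n\le x}\beta(n)$. So do all the $p^k$ with $k>m^2+1$ together, because $2\theta+\frac1{m^2+1}<1$.

Fix $q$ coprime to $q_\pi$, and let $S$ consist of the primes dividing $qq_\pi$. For a character $\chi$ modulo $q$,
\[
\sum_{(n,qq_\pi)=1}\frac{\beta(n)\chi(n)}{n^s}=-\frac{(L^S)'}{L^S}\big(s,(\pi\otimes\chi)\times\widetilde\pi\big).
\]
If $\chi$ is non-principal, then $\pi\otimes\chi$ is ramified at a prime where $\pi$ is not, so the right side is holomorphic on $\Re s\ge1$. If $\chi$ is principal, a comparison of central characters shows that its only singularity there is a simple pole at $s=1$, with residue $1$. Now use orthogonality of characters, and then the Wiener--Ikehara theorem \cite[\S8.3]{MV}, which applies since $\beta(n)\ge0$. We obtain
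\begin{equation}\label{eq:AP}
\sum_{\substack{n\le x\\ n\equiv a\ (\mathrm{mod}\ q)}}\beta(n)\sim\frac{x}{\varphi(q)}\qquad\text{whenever }(a,q)=1.
\end{equation}

Fix $k\ge2$, and let $q$ be a product of $\ell$ distinct primes congruent to $1$ modulo $k$, none dividing $q_\pi$. Only $\varphi(q)k^{-\ell}$ of the reduced classes modulo $q$ are $k$-th powers, so \eqref{eq:AP} gives
\[
\sum_{p^k\le x}\beta(p^k)\le(k^{-\ell}+o(1))x.
\]
As $\ell$ is arbitrary, this sum is $o(x)$. Thus the higher prime powers contribute $o(x)$ in total, and \eqref{eq:AP} with $q=1$ yields $\sum_{p\le x}\beta(p)\sim x$. Partial summation now gives $A(x)\sim x\log x$ and the first part of \eqref{eq:variance}. Finally, with $\omega(u)=u^{-1}\min\{u,1/u\}^{2\nu}$,
\begin{equation}\label{eq:partial}
\frac1{\log X}\sum_na_n^\nu|c_n|^2=-\int_0^\infty\frac{A(Xu)}{X\log X}\,\omega'(u)\dd u\longrightarrow-\int_0^\infty u\,\omega'(u)\dd u=\frac1\nu
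\end{equation}
by dominated convergence, since $A(Xu)/(X\log X)\ll u\log(2+u)$.
\end{proof}

\section{Moments of Short Dirichlet Polynomials}\label{sec:moments}

Fix a band-limited $\phi\ge0$ with $\int_\R\phi=1$, and write
\[
\langle F\rangle:=\int_\R F(Tu)\phi(u)\dd u\qquad\text{and}\qquad\|F\|:=\langle|F|^2\rangle^{1/2}.
\]
Let $\mathscr{P}(Y)$ be the space of functions $F(t)=\sum_\xi f_\xi\xi^{it}$, where $\xi$ runs over the distinct fractions $a/b$ with integers $1\le a,b\le Y$. We call $f_1$ the constant term of $F$. The next lemma is the main step of the proof.

\begin{lemma}\label{lem:sampling}
Let $T$ be sufficiently large in terms of $\phi$, let $2\le Y\le T^{1/3}$, and let $F\in\mathscr{P}(Y)$. Then $\langle F\rangle$ is the constant term of $F$, and
\[
\frac{2\pi}{mT\log T}\sum_\gamma\phi\Big(\frac\gamma T\Big)F(\gamma)=\langle F\rangle+O_{\pi,\phi}\bigg(\frac{\log Y}{\log T}\,\|F\|\bigg).
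\]
\end{lemma}

\begin{proof}
For large $T$, the average $\langle e^{-ity}\rangle=\widehat\phi(Ty)$ vanishes whenever $|y|\ge Y^{-2}$. The numbers $\log\xi$ are at least $Y^{-2}$ apart, so the functions $\xi^{it}$ are orthonormal. Hence $\langle F\rangle=f_1$ and $\sum_\xi|f_\xi|\le Y\|F\|$. For the same reason, the functions $n^{-it}$ with $n\le2Y$ are orthonormal.

Apply \eqref{eq:EF} to $h(t)=\phi(t/T)F(t)$. The function $g(y)=\frac1{2\pi}\int_\R h(t)e^{-ity}\dd t$ is smooth and vanishes for $|y|>\log2Y$, and the polar terms are $\ll\sqrt Y\sum_\xi|f_\xi|\ll T\|F\|$. Therefore
\[
\sum_\gamma\phi\Big(\frac\gamma T\Big)F(\gamma)=\frac T{2\pi}\big\langle(m\log T+R)F\big\rangle+O(T\|F\|),
\]
where
\[
R(t):=\big(\Omega(t)-m\log T\big)-2\Re\sum_{n\le2Y}c_nn^{-it}.
\]
By \eqref{eq:Omega}, we have $\Omega(Tu)-m\log T\ll1+\big|\log|u|\big|$, so the first part of $R$ has norm $O(1)$. By orthonormality and \eqref{eq:variance}, the second has norm $O(\log Y)$. The lemma follows from $|\langle RF\rangle|\le\|R\|\,\|F\|$.
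\end{proof}

To evaluate constant terms, let the $Z_p$ be independent random variables, uniformly distributed on the unit circle. To a finite sum $W(t)=\Re\sum_nb_nn^{-it}$ over prime powers $n$ we attach
\[
\bW_p:=\Re\sum_{k\ge1}b_{p^k}Z_p^k\qquad\text{and}\qquad\bW:=\sum_p\bW_p.
\]
By unique factorization, the constant term of $W^r$ equals $\E\bW^r$.

\begin{lemma}\label{lem:model}
Let $0<\eta\le\frac12$. Suppose that $\big|\frac12\sum_n|b_n|^2-1\big|\le\eta$, and that $\sum_k|b_{p^k}|\le\eta$ for every $p$. Then $\E\bW^r=\mu_r+O_r(\eta)$ for every integer $r\ge0$.
\end{lemma}

\begin{proof}
The $\bW_p$ are independent, have mean zero and satisfy $|\bW_p|\le\eta$. Their variances $v_p=\frac12\sum_k|b_{p^k}|^2\le\eta^2$ add up to $1+O(\eta)$. Hence, for complex $z$ with $|z|\le1$,
\[
\E e^{z\bW}=\prod_p\Big(1+\tfrac12z^2v_p+O(\eta v_p)\Big)=\exp\Big(\tfrac12z^2+O(\eta)\Big).
\]
Now compare Taylor coefficients by Cauchy's integral formula.
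\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:uniform}}\label{sec:proof}

\subsection*{Proof of Theorem \ref{thm:uniform}}
Define
\[
W(t):=\Re\sum_{n\le X^2}b_nn^{-it},\qquad b_n:=-\frac{2a_nc_n}{\sqrt{\log X}}.
\]
Since $c_n\ll1$ and $\sum_{n>X^2}a_n\ll1$, Lemma \ref{lem:primes} shows that
\[
\frac{\Re\mathcal{S}_\pi(X,T,\rho')-mX^{-2}\log T}{\frac12\sqrt{\log X}}=W(\gamma')+O\bigg(\frac1{\sqrt{\log X}}\bigg)
\]
whenever $T/X\le|\gamma'|\le T-\log T$. By \eqref{eq:count}, this condition excludes only $o(N_\pi(T))$ zeros. As $\Phi$ is continuous, it suffices to prove the Gaussian law for the numbers $W(\gamma)$ with $|\gamma|\le T$.

By \eqref{eq:variance}, $\frac12\sum_{n\le X^2}|b_n|^2\to1$. Summing two geometric series gives $\sum_ka_{p^k}\ll1$ uniformly in $p$. Thus Lemma \ref{lem:model} applies with $\eta\to0$. For fixed $r\ge1$ we have $W^r\in\mathscr{P}(X^{2r})$ and $X^{2r}=T^{o(1)}$, so
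\[
\langle W^r\rangle=\E\bW^r\longrightarrow\mu_r\qquad\text{and}\qquad\|W^r\|^2=\langle W^{2r}\rangle\longrightarrow\mu_{2r}.
\]
Lemma \ref{lem:sampling} and \eqref{eq:count} now give
\[
\frac2{N_\pi(T)}\sum_\gamma\phi\Big(\frac\gamma T\Big)W(\gamma)^r\longrightarrow\mu_r.
\]
This holds for $r=0$ as well, on taking $F=1$ and $Y=2$. By the method of moments \cite[Theorem 30.2]{Bil}, for every half-line $I$,
\begin{equation}\label{eq:weighted}
\frac2{N_\pi(T)}\sum_{\gamma\colon W(\gamma)\in I}\phi\Big(\frac\gamma T\Big)\longrightarrow\mathcal{G}(I).
\end{equation}

It remains to remove the weight. Given $\varepsilon>0$, take $\phi=(2+2\varepsilon)^{-1}\mathbf{1}_{[-1-\varepsilon,1+\varepsilon]}*J_\delta$, with $\delta$ so small that $2\phi\ge(1+\varepsilon)^{-2}$ on $[-1,1]$. Then \eqref{eq:weighted} implies
\[
\limsup\frac1{N_\pi(T)}\#\{|\gamma|\le T\colon W(\gamma)\in I\}\le(1+\varepsilon)^2\mathcal{G}(I).
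\]
Let $\varepsilon\to0$. The choices $I=(-\infty,\lambda)$ and $I=[\lambda,\infty)$ give matching upper and lower bounds. \qed

\subsection*{Proof of Theorem \ref{thm:main}}
Put $X_j=T_j^{\alpha_jm}$, so that $\log X_j/\log T_j\to0$. Since $\log T_j\ge\alpha_j^{-2}$, we have $\log X_j\ge\sqrt{\log T_j}$. Hence $X_j\to\infty$ and $mX_j^{-2}\log T_j\to0$. Once $\alpha_j\le1$, definition \eqref{eq:Q} reads
\[
\mathcal{Q}_\pi(X_j,T_j,\rho')=\frac{\Re\mathcal{S}_\pi(X_j,T_j,\rho')-\alpha_j}{\frac12\sqrt{\log X_j}}.
\]
This differs from the quotient in Theorem \ref{thm:uniform} by $o(1)$, uniformly in $\rho'$, and the result follows. \qed

\section{Moments for Fixed $\alpha$: Proof of Theorem \ref{thm:moments}}\label{sec:fixed}

For fixed $\alpha$ the error term in Lemma \ref{lem:sampling} is too large, so we estimate the prime sum in \eqref{eq:EF} inside the random model instead. Implied constants may now also depend on $r$ and $\alpha$. Put $X=T^{\alpha m}$, $\LL=\log T$ and $v=\frac14\log X$. Choose $\varepsilon>0$ such that $V:=XT^\varepsilon$ satisfies $V^r\le T^{1-2\varepsilon}$, and define
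\[
W(t):=-\Re\sum_na_n^*c_nn^{-it},\qquad a_n^*:=\max\{a_n-T^{-2\varepsilon},0\}.
\]
Note that $a_n^*=0$ for $n\ge V$.

\subsection{Reduction to $W$}
Repeat the proof of Lemma \ref{lem:primes} after subtracting $\min\{e^{-2|y|},T^{-2\varepsilon}\}$ from $e^{-2|y|}$. This replaces $a_n$ by $a_n^*$. By the trivial bound for $|z|\le1$, and two integrations by parts otherwise, it changes $K(z)$ by $O(T^{-\varepsilon}(1+|z|^2)^{-1})$ in the strip $|\Im z|\le\frac12$. Using \eqref{eq:count}, we obtain for all real $t$
\[
W(t)=\Re\sum_\gamma X^{i(\gamma-t)}K(\gamma-t)+O\bigg(1+\frac{\log(2+|t|)}{\LL}+\frac{\sqrt X}{1+t^2}\bigg).
\]
In particular,
\begin{equation}\label{eq:trivial}
W(t)\ll\log(2+|t|)+\frac{\sqrt X}{1+t^2},
\end{equation}
and $\Re\mathcal{S}_\pi(X,T,\rho')-\alpha=W(\gamma')+O(1)$ for $\sqrt T\le|\gamma'|\le T-\LL$. By \eqref{eq:trivial} and the bound $\mathcal{S}_\pi\ll\LL$, the other zeros contribute $O(\sqrt T\LL^{r+1})$ to the sums of the $r$-th powers of $|\mathcal{S}_\pi|$ and of $|W|$. It therefore suffices to show that
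\begin{equation}\label{eq:goal}
\frac1{N_\pi(T)}\sum_{|\gamma|\le T}W(\gamma)^j=\mu_jv^{j/2}+O(\LL^{(j-1)/2})\qquad(1\le j\le r).
\end{equation}
Indeed, $(W+O(1))^r=W^r+O(1+|W|^{r-1})$. The mean of $|W(\gamma)|^{r-1}$ is $O(\LL^{(r-1)/2})$, by H\"older's inequality and \eqref{eq:goal} for whichever of $r-1$ and $r$ is even.

\subsection{Passage to the Random Model}
Let $0\le j\le r$, $H=T^{1-\varepsilon}$ and $\psi=\mathbf{1}_{[-T,T]}*J_H$. Since
\[
\psi(t)-\mathbf{1}_{[-T,T]}(t)\ll\big(1+\big||t|-T\big|/H\big)^{-2},
\]
the bounds \eqref{eq:count} and \eqref{eq:trivial} allow us to replace $\sum_{|\gamma|\le T}W(\gamma)^j$ by $\sum_\gamma\psi(\gamma)W(\gamma)^j$, with an error $O(T^{1-\varepsilon/2})$. We apply \eqref{eq:EF} to $h=\psi W^j$. Write $W^j=\sum_\xi f_\xi\xi^{it}$. Each $\xi$ has the form $a/b$ with $ab\le V^j$, and $\sum_\xi|f_\xi|\ll V^{j/2}\LL^j$ by \eqref{eq:variance} and Cauchy--Schwarz.
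\begin{itemize}
\item The polar terms are $\ll V^{j/2}\sum_\xi|f_\xi|\ll V^j\LL^j$.
\item Stirling's formula gives $\Omega'(t)\ll(1+|t|)^{-1}$, so $\psi\Omega$ has total variation $O(\LL)$. For $\xi\ne1$ we have $|\log\xi|\gg1/\min\{a,b\}\ge V^{-j/2}$, whence $\int_\R\psi(t)\Omega(t)\xi^{it}\dd t\ll V^{j/2}\LL$. Thus the first term on the right of \eqref{eq:EF} is $N^*f_1+O(V^j\LL^{j+1})$, where $N^*:=\frac1{2\pi}\int_\R\psi\Omega$.
\item If $\xi\ne n^{\pm1}$, then $|\log\xi\mp\log n|\gg V^{-j}$. Since $\widehat\psi$ is supported on $|y|\ll1/H$ and $\widehat\psi(0)=2T$, for large $T$ we have $g(\log n)=\frac T\pi f_n$ and $g(-\log n)=\frac T\pi f_{1/n}$.
\end{itemize}
Putting $\bP_p:=2\Re\sum_{k\ge1}c_{p^k}Z_p^k$, we conclude that
\begin{equation}\label{eq:exact}
\sum_{|\gamma|\le T}W(\gamma)^j=N^*\,\E\bW^j-\frac T\pi\sum_{p\le V}\E[\bW^j\bP_p]+O(T^{1-\varepsilon/2}).
\end{equation}
The case $j=0$ shows that $N^*=N_\pi(T)+O(T^{1-\varepsilon/2})$.

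\subsection{Moments in the Random Model}
At this point we need a sharper form of Lemma \ref{lem:variance}. The prime number theorem of Harcos--Thorner \cite[Theorem 2.1]{HaT} implies $\sum_{n\le x}\beta(n)=x+O(x/\log x)$. By \eqref{eq:H} for $2\le k\le m^2+1$, and \eqref{eq:local} for larger $k$, the higher prime powers contribute $O(x/\log x)$ to this sum. Hence $A(x)=x\log x+O(x)$ for $x\ge2$, and the identity in \eqref{eq:partial} gives $\frac12\sum_na_n^2|c_n|^2=v+O(1)$. The same holds with $a_n^*$ in place of $a_n$, since $0\le a_n^2-(a_n^*)^2\le2T^{-2\varepsilon}a_n$. As $\bW_p\ll1$, Lemma \ref{lem:model} applies to $\bW/\sqrt v$ with $\eta\ll\LL^{-1/2}$. Thus, for every fixed $j\ge0$,
\begin{equation}\label{eq:modelmoments}
\E\bW^j=\mu_jv^{j/2}+O(\LL^{(j-1)/2}).
\end{equation}

For the second term of \eqref{eq:exact}, independence and $\E\bP_p=0$ give
\[
\E[\bW^j\bP_p]=\sum_{\ell=1}^j\binom j\ell\,\E[\bW_p^\ell\bP_p]\ \E[(\bW-\bW_p)^{j-\ell}].
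\]
The last factor is $O(\LL^{(j-1)/2})$ by \eqref{eq:modelmoments} and H\"older's inequality. We have $\E[\bW_p\bP_p]=-\sum_ka_{p^k}^*|c_{p^k}|^2$. For $\ell\ge2$ we have $\E[\bW_p^\ell\bP_p]\ll\E\bW_p^2\le\sum_ka_{p^k}|c_{p^k}|^2$, because $\bP_p\ll1$ by \eqref{eq:local}. Therefore, by \eqref{eq:variance},
\[
\sum_{p\le V}\E[\bW^j\bP_p]\ll\LL^{(j-1)/2}\sum_na_n|c_n|^2\ll\LL^{(j+1)/2}.
\]
Insert this bound and \eqref{eq:modelmoments} into \eqref{eq:exact}, and divide by $N_\pi(T)\asymp T\LL$. This proves \eqref{eq:goal}. \qed

\end{document}
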